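\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ext}{{\textstyle\bigwedge}^2}

\begin{document}

\title[Bending and incompressible tori]
{Bending and detection of incompressible tori by character varieties of rank ten}
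\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character variety, ideal point, splicing, incompressible torus}

\begin{abstract}
Let $T$ be an incompressible torus in a closed oriented three-manifold $Y$.
It is known that $T$ comes from an ideal point of the $\SL_n(\C)$ character
variety for some $n$ depending on $Y$ and $T$, and that $n=2$ is not always
enough. We prove that $n=10$ is enough if $Y$ is a graph manifold and a rational
homology sphere, or if $T$ cuts $Y$ into the exteriors of two non-trivial knots
in $S^3$, whatever the gluing map. For a splice of knots in two integer homology
spheres, both different from $S^3$, we prove that $n=4$ is enough.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and the main results}
Culler and Shalen \cite{CS} construct essential surfaces in a three-manifold $Y$
from ideal points of curves in its $\SL_2(\C)$ character variety. Some surfaces
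are missed by this construction \cite{Mo,BZ,SZ}. Hara and Kitayama \cite{HK}
extended it to the $\SL_n(\C)$ character variety $X_n(Y)$. Friedl, Kitayama and
Nagel \cite{FKN} then proved that every connected essential surface is given by an
ideal point of a rational curve in $X_n(Y)$ for some $n$. When this holds for a
particular $n$, we say that the surface is \emph{detected in rank $n$}. The rank in
\cite{FKN} is twice the degree of a finite cover which is found by subgroup
separability, and the argument gives no bound on it.

Tori have abelian fundamental group, and one might expect them to be the easiest
surfaces to detect. Nevertheless, Motegi \cite{Mo} glued pairs of torus knot
exteriors to obtain toroidal manifolds for which $X_2(Y)$ is finite. Garden, Martin
and Tillmann \cite{GMT} found infinitely many graph manifolds containing a torus
which is not detected by $\SL_2$ over any algebraically closed field. This leaves
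the problem of whether one fixed rank detects all incompressible tori. We solve it
for two classes of manifolds, which include these examples. All three-manifolds in
this paper are compact, connected and oriented.

\begin{thm}\label{thm:graph}
Let $Y$ be an irreducible rational homology sphere. Suppose that each hyperbolic
piece of its JSJ decomposition is homeomorphic to the exterior of a knot in $S^3$;
for instance, $Y$ may be any graph manifold or Seifert fibered space. Then every
incompressible torus in $Y$ is detected in rank $10$.
\end{thm}

\begin{thm}\label{thm:splice}
Let $Y=M_1\cup_T M_2$. Suppose that each $M_i$ is either the exterior of a
non-trivial knot in $S^3$, or a graph manifold which is a rational homology solid
torus with incompressible boundary. Then $T$ is detected in rank $10$, for every
choice of the gluing map.
\end{thm}

In an integer homology sphere, every incompressible torus presents the manifold as
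a splice of two knots $K_1\subset Y_1$ and $K_2\subset Y_2$ in integer homology
spheres. The case $Y_1=Y_2=S^3$ is included in Theorem~\ref{thm:splice}. In the
opposite case a shorter argument applies, with no condition on the geometric
pieces.

\begin{thm}\label{thm:ZHS}
Let the incompressible torus $T$ present the integer homology sphere $Y$ as the
splice of $K_1\subset Y_1$ and $K_2\subset Y_2$. If neither $Y_1$ nor $Y_2$ is
$S^3$, then $T$ is detected in rank $4$.
\end{thm}

These results support the following statement, which we do not prove in general.
We also do not know whether $10$ is optimal in the first two theorems.

\begin{conj}\label{conj}
There is an integer $n$ such that every incompressible torus in every closed
three-manifold is detected in rank $n$.
\end{conj}

Our curves of characters are obtained by bending along $T$, in the sense of Thurston
and of Johnson and Millson \cite{JM}. Bending along a splicing torus in rank two
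appears in the work of Boden and Curtis \cite{BC}. The main difficulty is to find a
representation which can be bent, since there may be no non-abelian representation
in rank two. A faithful representation would be one possible starting point. Graph
manifold groups were recently shown to be linear by Wise \cite{Wi} and by Wu and Ye
\cite{WY}, and \cite{Seif} reports a preprint of W.~Liu which states a uniform bound
of $1372$ for the dimension. That suggests another route to a bound for graph
manifolds, with a much larger constant. We do not use these results, and our
representations need not be faithful.

\subsection{Boundary weights for a knot manifold}\label{subsec:weights}
By a \emph{knot manifold} we mean a three-manifold $M$ whose boundary is a torus.
The kernel of $\Ht_1(\partial M)\to \Ht_1(M)$ is infinite cyclic. We denote a
generator by $\kappa=k\lambda$, where $k\geq 1$ and $\lambda$ is primitive. If the
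boundary acts diagonalizably in a representation of $\pi_1(M)$, the homomorphisms
$\Ht_1(\partial M)\to\C^*$ on the diagonal are called the \emph{weights} of the
representation. In particular, a representation in $\Un(2)$ has a pair of weights
$(p,q)$, which we may list in either order.

\begin{defn}\label{def:wide}
The knot manifold $M$ is \emph{wide} if there is a continuous path
$(p_s,q_s)_{s\in[0,1]}$, each point of which is the pair of weights of a
representation $\pi_1(M)\to\Un(2)$, such that
$$p_s(\kappa)=e^{i\theta(s)}$$
for a continuous function $\theta$ with $\theta(0)=0$ and $\theta(1)=2\pi$.
\end{defn}

Passing to dual representations changes the sign of $\theta$, so the sign of
$\kappa$ does not matter. Theorems~\ref{thm:graph} and~\ref{thm:splice} are deduced
from the following.

\begin{thm}\label{thm:wide}
If the incompressible torus $T$ cuts the closed three-manifold $Y$ into two wide
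knot manifolds, then $T$ is detected in rank $10$.
\end{thm}

Exteriors of non-trivial knots in $S^3$ are wide by a theorem of Zentner \cite{Z},
which builds on the work of Kronheimer and Mrowka \cite{KM}. For graph manifolds the
verification is elementary. Zentner finds $\SU(2)$ representations of a splice by
intersecting two curves of boundary weights. For a general gluing map those curves
may be disjoint, as they are (away from abelian representations) in Motegi's
examples. We replace this by two other ways of matching weights, in dimensions three
and five. Each of them gives an arc in an annulus. The two arcs have the same ends,
and together they form an essential loop, which the path coming from the other side
of $T$ has to cross.

\section{Bending along a torus}\label{sec:bending}
Throughout the paper, $Y=M_1\cup_T M_2$ is closed and $T$ is incompressible. Set
$$G=\pi_1(Y),\qquad G_i=\pi_1(M_i)\qquad\text{and}\qquad \Gamma=\pi_1(T),$$
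so that $G=G_1*_\Gamma G_2$. Write $\kappa_i=k_i\lambda_i\in\Gamma$ for the class
associated with $M_i$. Representations of $G_1$ and $G_2$ which have the same
weights, counted with multiplicity, may be glued to a representation of $G$.

A \emph{linear character} is a homomorphism to $\Un(1)$. Since $\Un(1)$ is
divisible, a linear character $w$ of $\Gamma$ extends to $G_i$ if and only if
$w(\kappa_i)=1$. We then denote a chosen extension by $w$ again, and write $wU$ for
the tensor product of $w$ with a representation $U$ of $G_i$.

A knot manifold $M$ is a \emph{homology solid torus} if
$\Ht_1(M,\partial M;\Z)=0$. In this case $\Ht_1(M)\cong\Z$ is generated by the image
of the boundary, and $\kappa=\lambda$. If $M$ is not a homology solid torus, then
$\pi_1(M)$ has a non-trivial linear character which is trivial on the boundary.

\subsection{Ideal points}
We recall the definition of detection from \cite[Subsection 2.3]{FKN}. Let
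$D\subset\Hom(G,\SL_n(\C))$ be a curve which maps non-constantly to a curve
$C\subset X_n(Y)$. Choose a discrete valuation of $\C(D)$ lying over an ideal point
of $C$, with valuation ring $\mathcal{O}$ and uniformizer $\varpi$. Through the
tautological representation in $\SL_n(\C(D))$, the group $G$ acts on the associated
Bruhat--Tits building $\mathcal{B}$. The vertices of $\mathcal{B}$ are the homothety
classes of $\mathcal{O}$-lattices in $\C(D)^n$. Two vertices are adjacent if they
have representatives with $\varpi L\subsetneq L'\subsetneq L$. The torus $T$ is
given by the ideal point if there is a piecewise linear map
$Y\to\mathcal{B}^{(1)}/G$ for which the preimage of the midpoints of the edges is
isotopic to a union of parallel copies of $T$. The maps that we construct are
induced by equivariant maps from the universal cover of $Y$.

Let $\rho\colon G\to\GL(V)$ be a representation, and let $E\in\End(V)$ be a rank one
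operator which commutes with $\rho(\Gamma)$ and satisfies $E^2=E$ or $E^2=0$. Put
$$z_t=\begin{cases}1+(t-1)E,\quad t\in\C^*,&\text{if }E^2=E,\\
1+tE,\quad t\in\C,&\text{if }E^2=0.\end{cases}$$
The \emph{bending} of $\rho$ by $E$ is the family $\rho_t$ which equals $\rho$ on
$G_1$ and $z_t\rho z_t^{-1}$ on $G_2$. We extend representations linearly to the
group algebra $\C[G]$.

\begin{lem}\label{lem:bending}
Suppose that $\tr\,\rho_t(x)$ is non-constant in $t$ for some $x\in\C[G]$. Then $T$
is detected in every rank $n>\dim V$. If $\det\rho$ is trivial, $T$ is also detected
in rank $\dim V$.
\end{lem}
\begin{proof}
The determinant of $\rho_t$ does not depend on $t$. After adding $(\det\rho)^{-1}$
and trivial summands, on which $E$ is zero, we may assume that $\rho$ takes values
in $\SL_n(\C)$. Note that $n\geq 2$. Let $D$ and $C$ be the Zariski closures of the
family $\rho_t$ and of its family of characters. Both are rational curves.

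We first check that $\C(D)=\C(t)$. If $E^2=E$, then in a basis diagonalizing $E$ the
entries of $\rho_t(g)$, for $g\in G_2$, are constant multiples of $1$, $t$ or
$t^{-1}$, and not all of them are constant. If $E^2=0$, choose $A\in\rho(G_2)$ which
does not commute with $E$. Then
$$z_tAz_t^{-1}=A+t[E,A]-t^2EAE.$$
If $[E,A]$ were a multiple of $EAE$, multiplying on the left by $E$ would give
$EAE=0$, and hence $[E,A]=0$. Thus some linear combination of the entries of
$z_tAz_t^{-1}$ equals $t$ plus a constant.

For some $g\in G$ the function $\tr\,\rho_t(g)$ is a non-constant Laurent
polynomial, and it is a polynomial if $E^2=0$. It has a pole at $t=0$ or at
$t=\infty$, and the corresponding valuation lies over an ideal point of $C$. The
lattice $L=\mathcal{O}^n$ is fixed by $G_1$, and $L'=z_tL$ is fixed by $G_2$. If
$E^2=E$, these lattices are adjacent. If $E^2=0$, the pole is at infinity, and the
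lattice $L''=L+tEL$ is adjacent to $L$. Since $z_tL''=L''$, it is also adjacent to
$L'$. In both cases we obtain an edge path from $[L]$ to $[L']$ which is fixed
pointwise by $\Gamma$.

Choose a collar $T\times[0,1]$ of $T$. Map the components of its preimage in the
universal cover to the translates of this path, by projecting to $[0,1]$. Map the
complementary regions to the corresponding translates of $[L]$ and $[L']$. This map
is equivariant, and the preimage of the midpoints descends to one or two parallel
copies of $T$.
\end{proof}

\subsection{Invariant vectors}
For a group $H$ acting on $V$, let $V^H$ denote the subspace of fixed vectors.

\begin{lem}\label{lem:criterion}
Let $V_1$ and $V_2$ be unitary representations of $G_1$ and $G_2$, of dimension $d$
and with the same weights. Suppose that
$$0\neq V_i^{G_i}\neq V_i^{\Gamma}\qquad\text{for }i=1,2.$$
Then $T$ is detected in every rank $n>d$, and also in rank $d$ if both determinants
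are trivial.
\end{lem}
\begin{proof}
Distinct weights are linearly independent functions on $\Gamma$. There is thus an
element $\pi\in\C[\Gamma]$ which acts on each $V_i$ as the orthogonal projection to
$V_i^\Gamma$. Choose $g_i\in G_i$ which moves some vector $v\in V_i^\Gamma$, and let
$A_i$ be the operator induced by $\pi g_i\pi$ on $V_i^\Gamma$. By unitarity,
$$\langle A_iv,v\rangle=\langle g_iv,v\rangle\neq\|v\|^2,$$
so $A_i$ is not the identity. On the other hand, $A_i$ fixes the non-zero subspace
$V_i^{G_i}$. Hence $A_i$ is not a scalar.

We may therefore choose a basis $e_1,e_2,\dots$ of $V_1^\Gamma$ with $A_1e_1=e_2$,
and a basis of $V_2^\Gamma$, denoted by the same letters, with $A_2e_2=e_1$. Glue
$V_1$ to $V_2$ by an isomorphism of $\Gamma$-modules which matches these bases. Let
$E$ be the projection onto $e_1$ along the other $e_j$ and the other weight spaces.
For the bending by $E$ we have
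$$\tr\,\rho_t(\pi g_1\pi g_2)=\tr(A_1z_tA_2z_t^{-1}).$$
The coefficient of $t$ in this expression is
$\sum_{j\neq 1}(A_1)_{j1}(A_2)_{1j}=1$. Now apply Lemma~\ref{lem:bending}.
\end{proof}

We say that a unitary representation $W$ of $G$ \emph{sees} $M_i$ if
$W^{G_i}\neq W^\Gamma$.

\begin{cor}\label{cor:see}
If each of $M_1$ and $M_2$ is seen by a unitary representation of $G$ of dimension
at most $3$, then $T$ is detected in rank $10$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:criterion} to the direct sum of the two representations and the
trivial one. This sum has dimension at most $7$.
\end{proof}

For a two-dimensional representation $U$ with weights $(p,q)$, let $\ad U$ be the
representation on the traceless endomorphisms of $U$. Its weights are $p/q$, $1$ and
$q/p$. If $U$ is an irreducible representation of $G_i$, Schur's lemma gives
\begin{equation}\label{eq:schur}
(\ad U)^{G_i}=0,\qquad\text{while}\qquad(\ad U)^\Gamma\neq 0.
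\end{equation}

\begin{lem}\label{lem:small}
In each of the following cases $M_1$ is seen by a unitary representation of $G$ of
dimension at most $3$.
\begin{itemize}
\item[(1)] $M_1$ is not a homology solid torus.
\item[(2)] There is an irreducible representation $U\colon G_1\to\Un(2)$ whose
weights satisfy $(p/q)(\kappa_2)=1$.
\end{itemize}
The same holds with the indices $1$ and $2$ exchanged.
\end{lem}
\begin{proof}
In the first case, take a non-trivial linear character of $G_1$ which is trivial on
$\Gamma$, and extend it trivially over $G_2$. In the second case all three weights of
$\ad U$ extend to $G_2$. Glue $\ad U$ to the sum of these extensions, and use
\eqref{eq:schur}.
\end{proof}

\section{Paths of unitary representations}\label{sec:paths}
\subsection{Wide knot manifolds}
Let $K\subset S^3$ be a non-trivial knot with meridian $\mu$ and longitude
$\lambda$. Consider the set of points $(\alpha,\beta)\in[0,\pi]\times\R/2\pi\Z$ for
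which some $\SU(2)$ representation of the knot group satisfies
$$\mu\mapsto\diag(e^{i\alpha},e^{-i\alpha})\qquad\text{and}\qquad
\lambda\mapsto\diag(e^{i\beta},e^{-i\beta}).$$
Zentner \cite[Theorem 7.1]{Z} proved that this set contains an embedded closed curve
which is homologically non-trivial in the cylinder. Traversing this curve once, from
a point with $\beta=0$ and in the appropriate direction, gives the following.

\begin{thm}[Zentner]\label{thm:zentner}
The exterior of a non-trivial knot in $S^3$ is wide.
\end{thm}

Let $Q$ be the product of a circle with a pair of pants. Its fundamental group is
generated by the central fiber $h$ and two free generators $d_1,d_2$. The three
boundary tori $T_0$, $T_1$ and $T_2$ carry the subgroups
$\langle h,d_1d_2\rangle$, $\langle h,d_1\rangle$ and $\langle h,d_2\rangle$,
respectively.

\begin{lem}\label{lem:seifert}
A Seifert fibered space over the disk with two exceptional fibers is wide.
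\end{lem}
\begin{proof}
Such a manifold is obtained from $Q$ by filling $T_1$ and $T_2$ along slopes
$d_j^{n_j}h^{m_j}$ with $n_j\geq 2$. In homology
$\kappa=N(d_1+d_2)+mh$ for some $m$, where $N$ is the least common multiple of $n_1$
and $n_2$. Put $\omega_j=e^{2\pi i/n_j}$, and let $R_s$ be the rotation of the plane
through the angle $\pi s/2$. Define representations in $\Un(2)$ by
$$h\mapsto 1,\qquad d_1\mapsto\diag(1,\omega_1),\qquad
d_2\mapsto R_s\,\diag(1,\omega_2)\,R_s^{-1}.$$
The eigenvalues of $d_1d_2$ are $1,\omega_1\omega_2$ for $s=0$, and
$\omega_1,\omega_2$ for $s=1$. Order them continuously in $s$, so that the first one
is $e^{i\phi(s)}$ with $\phi$ continuous and $\phi(0)=0$. The corresponding weight
satisfies $p_s(\kappa)=e^{iN\phi(s)}$. Since $e^{i\phi(1)}$ is an $N$-th root of
unity different from $1$, the number $N\phi(1)$ is a non-zero multiple of $2\pi$.
Dualize if this multiple is negative, and stop the path when the angle reaches
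$2\pi$.
\end{proof}

\begin{lem}\label{lem:inherit}
Let $M=X\cup N$, where $N$ is a wide knot manifold and
$\partial X=\partial M\sqcup\partial N$. If both $\Ht_1(\partial M)$ and
$\Ht_1(\partial N)$ inject into $\Ht_1(X)$, then $M$ is wide.
\end{lem}
\begin{proof}
By the Mayer--Vietoris sequence, the kernel of $\Ht_1(X)\to\Ht_1(M)$ is generated by
$\kappa_N$. Thus $\kappa_M=c\kappa_N$ in $\Ht_1(X)$, and $c\neq 0$ by the first
injectivity. By the second injectivity, the restriction map
$$\Hom(\Ht_1(X),\Un(1))\longrightarrow\Hom(\Ht_1(\partial N),\Un(1))$$
is a surjective homomorphism of compact Lie groups. The paths $p_s$ and $q_s$ for
$N$ therefore lift to paths of linear characters of $\pi_1(X)$. Gluing
$p_s\oplus q_s$ to the corresponding representation of $\pi_1(N)$ gives a
representation of $\pi_1(M)$, with $p_s(\kappa_M)=e^{ic\theta(s)}$. Dualize and
shorten the path as before.
\end{proof}

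Suppose that knot manifolds $N_1$ and $N_2$ are glued to the tori $T_1$ and $T_2$ of
$Q$, and write $\kappa_{N_j}=n_jd_j+m_jh$. The kernel of
$\Ht_1(Q)\to\Ht_1(Q\cup N_2)$ is generated by $\kappa_{N_2}$. If $n_2\neq 0$, this
kernel meets $\Ht_1(T_0)$ and $\Ht_1(T_1)$ trivially. Lemma~\ref{lem:inherit} then
gives
\begin{equation}\label{eq:pants}
N_1\text{ is wide and }n_2\neq 0\quad\Longrightarrow\quad
Q\cup N_1\cup N_2\text{ is wide.}
\end{equation}

\begin{prop}\label{prop:wide}
Let $M$ be an irreducible rational homology solid torus with incompressible
boundary. If each hyperbolic JSJ piece of $M$ is homeomorphic to the exterior of a
knot in $S^3$, then $M$ is wide.
\end{prop}
\begin{proof}
Since $\Ht_2(M;\Q)=0$, every torus in $M$ separates. The base of each Seifert piece
is thus a planar surface with at most one cross-cap. Cut $M$ along its JSJ tori, and
cut the Seifert pieces further along vertical tori. We obtain a tree of pieces,
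rooted at $\partial M$, in which each piece is one of the following:
\begin{itemize}
\item a copy of $Q$;
\item a solid torus neighborhood of an exceptional fiber, attached to a copy of $Q$
from the same Seifert piece;
\item the orientable circle bundle over the M\"obius band;
\item the exterior of a hyperbolic knot in $S^3$.
\end{itemize}
The last three types are leaves. The third type also fibers over the disk with two
exceptional fibers of order two. So leaves of the third and fourth types are wide, by
Lemma~\ref{lem:seifert} and Theorem~\ref{thm:zentner}.

Let $N$ be the union of a piece with all the pieces beyond it. The map
$\Ht_2(N;\Q)\to\Ht_2(M;\Q)$ is injective, so $b_1(N)=1$. We prove by induction on the
number of pieces that $N$ is wide, unless it is a leaf of the second type. We may
assume that $N=Q\cup N_1\cup N_2$. If both $N_j$ are leaves of the second type, apply
Lemma~\ref{lem:seifert}. If exactly one of them is, label it $N_2$. Then $n_2\neq 0$,
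$N_1$ is wide, and \eqref{eq:pants} applies. Otherwise both $N_j$ are wide. If
$n_1=n_2=0$, then $d_1$ and $d_2$ are independent in $\Ht_1(N;\Q)$, contradicting
$b_1(N)=1$. Thus \eqref{eq:pants} applies after relabeling. Finally, $M$ is not a
solid torus, so the case $N=M$ gives the proposition.
\end{proof}

\subsection{The ends of a path}
Call $(p,q)$ a \emph{limit pair} for $M$ if it lies in the closure of the set of
pairs of weights of irreducible representations $\pi_1(M)\to\Un(2)$. By compactness,
a limit pair is the pair of weights of some unitary representation. Call it
\emph{degenerate} if no such representation is irreducible. Multiplying both weights
by a linear character of $\pi_1(M)$ preserves limit pairs.

A reducible unitary representation is a sum of linear characters, and its weights
are trivial on $\kappa$. Hence a unitary representation with $p(\kappa)\neq 1$ is
irreducible. In Definition~\ref{def:wide} we may pass to a sub-path, and we always
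assume that
\begin{equation}\label{eq:normal}
0<\theta(s)<2\pi\qquad\text{for }0<s<1.
\end{equation}
The interior points of the path then come from irreducible representations, and all
its points are limit pairs.

The next lemma is a form of Klassen's observation \cite{Kl} that reducible limits of
irreducible representations correspond to roots of the Alexander polynomial.

\begin{lem}\label{lem:limit}
Let $(p,q)$ be a limit pair for the homology solid torus $M$. There are
representations $U^+,U^-\colon\pi_1(M)\to\GL_2(\C)$, both equal to $\diag(p,q)$ on
the boundary, such that the $(1,2)$ entry $b^+$ of $U^+$ and the $(2,1)$ entry $b^-$
of $U^-$ are not identically zero.

If $(p,q)$ is degenerate, we may take $U^+$ upper triangular and $U^-$ lower
triangular. In this case there is an element $g$ of the commutator subgroup with
$b^+(g)b^-(g)\neq 0$.
\end{lem}
\begin{proof}
If $(p,q)$ is not degenerate, take for both $U^+$ and $U^-$ an irreducible unitary
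representation with these weights. Otherwise choose irreducible unitary
representations $U_j$ which are diagonal on the boundary and converge to a
representation $U$ equal to $\diag(p,q)$ on the boundary. Then $U$ is reducible, so
it factors through $\Ht_1(M)$. This group is generated by the image of the boundary,
and hence $U=\diag(p,q)$ on all of $\pi_1(M)$.

Let $a_j,b_j,d_j$ be the $(1,1)$, $(1,2)$ and $(2,2)$ entries of $U_j$. Let
$\epsilon_j$ be the maximum of $|b_j|$ on a fixed finite symmetric generating set.
Irreducibility gives $\epsilon_j>0$. We have
$$b_j(gg')=a_j(g)b_j(g')+b_j(g)d_j(g'),\qquad |a_j|,|d_j|\leq 1,$$
so $|b_j(g)|/\epsilon_j$ is at most the word length of $g$. Along a subsequence,
$b_j/\epsilon_j$ converges pointwise to a non-zero function $b^+$. This function
vanishes on the boundary and satisfies
$$b^+(gg')=p(g)b^+(g')+b^+(g)q(g').$$
It therefore defines $U^+$. The construction of $U^-$ is the same, using the $(2,1)$
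entries.

On the commutator subgroup, $b^+$ and $b^-$ are homomorphisms to $\C$. Neither of
them is zero, because this subgroup and the boundary together generate $\pi_1(M)$. A
group is never the union of two proper subgroups, so the required element $g$ exists.
\end{proof}

\section{The linear algebra of boundary weights}\label{sec:algebra}
In this section $M_1$ is a homology solid torus, so that $\kappa_1=\lambda_1$. Let
$(p,q)$ and $(p',q')$ be limit pairs for $M_1$ and $M_2$, and put $\eta=p/q$. The
product $pq$ is the restriction of a determinant, so it is trivial on $\lambda_1$.
Thus $\eta(\lambda_1)=p(\lambda_1)^2$. We show that $T$ is detected when the two
pairs satisfy
\begin{equation}\label{eq:match}
p'(\lambda_2)=\eta(\lambda_2)\qquad\text{and}\qquad
(p'/q')(\lambda_1)=p(\lambda_1)^{e}\quad\text{for some }e\in\{1,2\}.
\end{equation}

\subsection{Irreducible blocks}
\begin{prop}\label{prop:irreducible}
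Suppose that $\lambda_1\neq\pm\lambda_2$, and that $(p,q)$ and $(p',q')$ are the
weights of irreducible unitary representations $U$ of $G_1$ and $U'$ of $G_2$. If
\eqref{eq:match} holds, then $T$ is detected in rank $10$.
\end{prop}
\begin{proof}
First suppose that $e=1$. The classes $\lambda_1$ and $\lambda_2$ are linearly
independent, so there is a linear character $w$ of $\Gamma$ with
$w(\lambda_1)=p(\lambda_1)$ and $w(\lambda_2)=p'(\lambda_2)$. By \eqref{eq:match},
$w/p$ and $wq'/p'$ are trivial on $\lambda_1$, while $w/p'$ and $w/\eta$ are trivial
on $\lambda_2$. We may thus form the representations
$$W_1=\frac{w}{p}\,U\ \oplus\ \frac{wq'}{p'}\qquad\text{and}\qquad
W_2=\frac{w}{p'}\,U'\ \oplus\ \frac{w}{\eta}$$
of $G_1$ and $G_2$. Both have the weights $w$, $w/\eta$ and $wq'/p'$. The
nine-dimensional representations $\End(W_1)$ and $\End(W_2)$ contain
$\ad U\oplus\C$ and $\ad U'\oplus\C$, respectively, where $\C$ is the trivial
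representation. By \eqref{eq:schur} they satisfy the hypotheses of
Lemma~\ref{lem:criterion}.

Now suppose that $e=2$, and put $\xi=\eta q'/p'$. By \eqref{eq:match}, $\xi$ is
trivial on $\lambda_1$ and $\eta/p'$ is trivial on $\lambda_2$. The representation
$U''=(\eta/p')U'$ of $G_2$ has weights $(\eta,\xi)$. Set
$$W_1=\ad U\oplus\xi\oplus\xi^{-1}\qquad\text{and}\qquad
W_2=U''\oplus(U'')^*\oplus\C.$$
Both have the weights $\eta^{\pm1}$, $\xi^{\pm1}$ and $1$, and both have trivial
determinant. The ten-dimensional representations $\ext W_1$ and $\ext W_2$ have
trivial determinant as well. Moreover,
\begin{align*}
\ext W_1&\supset\ext(\ad U)\oplus(\xi\otimes\xi^{-1})\cong\ad U\oplus\C,\\
\ext W_2&\supset U''\otimes(U'')^*\cong\ad U'\oplus\C.
\end{align*}
Again \eqref{eq:schur} and Lemma~\ref{lem:criterion} complete the proof.
\end{proof}

\subsection{Cycles of triangular blocks}
Assume in this subsection that $(p,q)$ is degenerate. In particular $p$, $q$ and
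$\eta$ are trivial on $\lambda_1$. The block $U$ has to be replaced by the triangular
representations $U^\pm$ of Lemma~\ref{lem:limit}. Their off-diagonal entries
contribute to a trace only when they are arranged in a cycle. We write $\wt(v)$ for
the weight of a vector $v$.

\begin{lem}\label{lem:cycle}
Let $E_1,\dots,E_m$ be representations of $G_2$, with indices in $\Z/m\Z$. Suppose
that each $E_j$ has a basis of weight vectors, containing two distinct vectors $u_j$
and $v_j$, such that:
\begin{itemize}
\item[(1)] every weight is a linear character which is trivial on $\lambda_1$;
\item[(2)] for some $g\in G_2$, the coefficient of $v_j$ in $gu_j$ is non-zero;
\item[(3)] $\wt(u_{j+1})=\eta^{\pm1}\wt(v_j)$, where the sign may depend on $j$.
\end{itemize}
Then $T$ is detected in every rank $n>\sum_j\dim E_j$.
\end{lem}
\begin{proof}
We define an action of $G_1$ on $V=\bigoplus_jE_j$. If the sign in (3) is positive,
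let $G_1$ act on the plane with ordered basis $(u_{j+1},v_j)$ by $(\wt(v_j)/q)U^+$.
If it is negative, let $G_1$ act on the plane with ordered basis $(v_j,u_{j+1})$ by
$(\wt(v_j)/p)U^-$. On each remaining basis vector let $G_1$ act by the extension of
its weight. All the required extensions exist by (1). The actions of $G_1$ and $G_2$
agree on $\Gamma$, and they define a representation $\rho$ of $G$.

Choose $g\in[G_1,G_1]$ as in Lemma~\ref{lem:limit}. The nilpotent operator
$\rho(g-1)$ takes each $v_j$ to $b_ju_{j+1}$ with $b_j\neq 0$, and it kills all the
other basis vectors. By (2), the coefficient of $v_j$ in $cu_j$ is a non-zero linear
function of $c\in\C[G_2]$. Choose $c$ for which all these coefficients $c_j$ are
non-zero.

Bend $\rho$ by the coordinate projection onto $v_1$. The image of $\rho_t((g-1)c)$
lies in the span of the $u_j$. This operator takes $u_1$ to $tb_1c_1u_2$, and it
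takes $u_j$ to $b_jc_ju_{j+1}$ for $j\neq 1$. Therefore
$$\tr\,\rho_t\big(((g-1)c)^m\big)=m\,t\prod_{j}b_jc_j,$$
and Lemma~\ref{lem:bending} applies.
\end{proof}

\begin{prop}\label{prop:degenerate}
If $(p,q)$ is degenerate and \eqref{eq:match} holds, then $T$ is detected in rank
$10$.
\end{prop}
\begin{proof}
Multiply $(p',q')$ by $\eta/p'$, which extends to $G_2$. We obtain a limit pair
$(\eta,\xi)$ for $M_2$, where $\xi=\eta q'/p'$. Since $p(\lambda_1)=1$, both $\eta$
and $\xi$ are trivial on $\lambda_1$. Let $U'$ be a unitary representation of $G_2$
with an orthonormal basis $x,y$ of weights $\eta,\xi$. If $\eta(\kappa_2)\neq 1$,
then $U'$ is irreducible, and neither of its off-diagonal entries vanishes
identically.

We produce a cycle of total dimension at most $8$ in each of four cases. All the
weights that occur are products of $\eta$ and $\xi$, so condition (1) of
Lemma~\ref{lem:cycle} holds.

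Suppose first that $M_2$ is not a homology solid torus. Let $\chi$ be a non-trivial
linear character of $G_2$ which is trivial on $\Gamma$. Let $F=\C\oplus\chi$, with
the basis $f_\pm=(1,\pm1)$. Both basis vectors have weight $1$, and the coefficient
of $f_-$ in $gf_+$ is $(1-\chi(g))/2$.

\smallskip
\emph{Case 1: $\eta(\kappa_2)=1$.} Take $E_1=F$ and $E_2=\eta F$, with
$(u_j,v_j)=(f_+,f_-)$ in both. The weights of $(u_1,v_1;u_2,v_2)$ are
$(1,1;\eta,\eta)$.

\smallskip
\emph{Case 2: $\eta(\kappa_2)\neq 1$.} Take the following four representations.
$$\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
E_j&F&U'&F\otimes\det U'&U'\\
(u_j,v_j)&(f_+,f_-)&(x,y)&(f_+,f_-)&(y,x)\\
\text{weights}&(1,1)&(\eta,\xi)&(\eta\xi,\eta\xi)&(\xi,\eta)
\end{array}$$
The ratios $\wt(u_{j+1})/\wt(v_j)$ are $\eta,\eta,\eta^{-1},\eta^{-1}$.

\smallskip
Suppose next that $M_2$ is a homology solid torus.

\smallskip
\emph{Case 3: $\eta(\kappa_2)=1$.} Apply Lemma~\ref{lem:limit} to $M_2$ and the pair
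$(\eta,\xi)$. Denote the resulting representations by $V^\pm$, and their basis again
by $x,y$. Take $E_1=V^+$ with $(u_1,v_1)=(y,x)$, and $E_2=\eta V^-$ with
$(u_2,v_2)=(x,y)$. The weights of $(u_1,v_1;u_2,v_2)$ are
$(\xi,\eta;\eta^2,\eta\xi)$.

\smallskip
\emph{Case 4: $\eta(\kappa_2)\neq 1$.} Take $E_1=U'$ with $(u_1,v_1)=(y,x)$, and
$E_2=\Sym^2U'$ with the basis $x^2,xy,y^2$ and $(u_2,v_2)=(x^2,xy)$. The weights are
the same as in Case 3. The coefficient of $xy$ in $g\cdot x^2$ is
$2U'(g)_{11}U'(g)_{21}$. If this vanished for all $g$, each unitary matrix $U'(g)$
would be diagonal or anti-diagonal. Since $U'$ is irreducible, both types would
occur. The sign distinguishing them would be a non-trivial linear character of $G_2$
which is trivial on $\Gamma$, and a homology solid torus has no such character.

\smallskip
In each case Lemma~\ref{lem:cycle} applies.
\end{proof}

\section{Incompressible tori in closed three-manifolds}\label{sec:main}
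\subsection{The main theorem}
\begin{prop}\label{prop:main}
Suppose that $M_1$ and $M_2$ are wide. Then either $T$ is detected in rank $10$, or
$M_1$ is seen by a unitary representation of $G$ of dimension at most $3$.
\end{prop}
\begin{proof}
Assume that the second alternative fails. By Lemma~\ref{lem:small}, $M_1$ is a
homology solid torus, and
\begin{equation}\label{eq:avoid}
(p/q)(\kappa_2)\neq 1\quad
\text{for the weights of every irreducible }U\colon G_1\to\Un(2).
\end{equation}
Choose paths $(p_s,q_s)$ for $M_1$ and $(p'_r,q'_r)$ for $M_2$, whose angle functions
$\theta$ and $\theta'$ satisfy \eqref{eq:normal}. Put $\eta_s=p_s/q_s$ and $k=k_2$.
By \eqref{eq:avoid} we have $\eta_s(\lambda_2)^k\neq 1$ for $0<s<1$. Since
$\eta_s(\lambda_1)=e^{2i\theta(s)}$ equals $1$ when $\theta(s)=\pi$, it follows that
$\lambda_1\neq\pm\lambda_2$. It also follows that $\eta_s(\lambda_2)=e^{ia(s)}$ for a
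continuous function $a$ with values in one interval
$$I=\left[\frac{2\pi j}{k},\frac{2\pi(j+1)}{k}\right],\qquad j\in\Z.$$

On the other side, $p'_r(\lambda_2)=\zeta e^{i\theta'(r)/k}$ for a fixed $k$-th root
of unity $\zeta$. Every $k$-th root of unity is the value on $\lambda_2$ of a linear
character of $G_2$. After multiplying the whole path by such a character, we may
assume that
$$p'_r(\lambda_2)=e^{ia'(r)},\qquad\text{where}\quad
a'(r)=\frac{2\pi j+\theta'(r)}{k}.$$

Consider the following three paths in the annulus $I\times\Un(1)$:
\begin{align*}
\gamma_1(s)&=\big(a(s),\,e^{i\theta(s)}\big),\qquad
\gamma_2(s)=\big(a(s),\,e^{2i\theta(s)}\big),\\
\delta(r)&=\big(a'(r),\,(p'_r/q'_r)(\lambda_1)\big).
\end{align*}
The paths $\gamma_1$ and $\gamma_2$ both run from $(a(0),1)$ to $(a(1),1)$. Following
$\gamma_2$ and returning along $\gamma_1$ gives a loop which winds once around the
annulus. The path $\delta$ joins the two boundary circles of the annulus, and so it
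meets this loop. Thus $\gamma_e(s)=\delta(r)$ for some $s$, $r$ and $e\in\{1,2\}$.
This says precisely that the limit pairs $(p_s,q_s)$ and $(p'_r,q'_r)$ satisfy
\eqref{eq:match}.

If $(p_s,q_s)$ is degenerate, apply Proposition~\ref{prop:degenerate}. Otherwise it
is the pair of weights of an irreducible unitary representation, and
\eqref{eq:avoid} gives $p'_r(\kappa_2)=\eta_s(\kappa_2)\neq 1$. So $(p'_r,q'_r)$ also
comes from an irreducible unitary representation, and
Proposition~\ref{prop:irreducible} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Apply Proposition~\ref{prop:main} twice, the second time with $M_1$ and $M_2$
exchanged. Either $T$ is detected in rank $10$, or the hypothesis of
Corollary~\ref{cor:see} holds and gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:splice}]
In Theorem~\ref{thm:splice}, both sides are wide by Theorem~\ref{thm:zentner} and
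Proposition~\ref{prop:wide}. In Theorem~\ref{thm:graph}, an incompressible torus $T$
cuts $Y$ into two irreducible rational homology solid tori with incompressible
boundary. After an isotopy, $T$ is a JSJ torus or lies in a Seifert piece, and
cutting a Seifert piece along an incompressible torus gives Seifert pieces (see
\cite[Chapter 1]{AFW}). The hyperbolic JSJ pieces of the two sides are thus among
those of $Y$, and both sides are wide by Proposition~\ref{prop:wide}. In both cases
Theorem~\ref{thm:wide} applies.
\end{proof}

\subsection{Integer homology spheres}
\begin{proof}[Proof of Theorem~\ref{thm:ZHS}]
Let $M_i$ be the exterior of $K_i$. Then $Y_1$ is the filling of $M_1$ along
$\lambda_2$, and $Y_2$ is the filling of $M_2$ along $\lambda_1$. The main theorem of
\cite{Z} states that an integer homology sphere other than $S^3$ has an irreducible
representation in $\SL_2(\C)$. Let $\sigma_i\colon\pi_1(Y_i)\to\SL(V_i)$ be such a
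representation, and pull it back to $G_i$. On $\Gamma$, the representation $\sigma_1$
factors through $\Gamma/\langle\lambda_2\rangle=\Ht_1(M_2)$. It therefore extends to
$G$, with $G_2$ acting through $\Ht_1(M_2)$. Extend $\sigma_2$ in the same way, and
set
$$\rho=\sigma_1\otimes\sigma_2\colon G\longrightarrow\SL_4(\C).$$

The group $\pi_1(Y_1)$ is perfect, so $[G_1,G_1]$ maps onto it. This subgroup acts
trivially on $V_2$. By Burnside's theorem, its image under $\rho$ spans
$\End(V_1)\otimes 1$. Likewise the image of $[G_2,G_2]$ spans $1\otimes\End(V_2)$. In
particular, $\rho$ is irreducible.

The group $\sigma_i(\Gamma)$ is cyclic. It thus commutes with a rank one operator
$E_i$ which is either idempotent or of square zero. Bend $\rho$ by
$E=E_1\otimes E_2$. Suppose that the character of $\rho_t$ is constant. Then each
$\rho_t$ is conjugate to the irreducible representation $\rho$, so the images of
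$[G_1,G_1]$ and $[G_2,G_2]$ under $\rho_t$ commute. Consequently $z_t$ normalizes
$1\otimes\End(V_2)$, which is the commutant of $\End(V_1)\otimes 1$. Differentiating
at the value of $t$ where $z_t=1$ gives
$$E_1\otimes[E_2,B]\in 1\otimes\End(V_2)\qquad\text{for all }B\in\End(V_2).$$
This is impossible, since neither $E_1$ nor $E_2$ is a scalar. The character is
therefore non-constant, and Lemma~\ref{lem:bending} completes the proof.
\end{proof}

\subsection{Applications}
Motegi's manifolds \cite{Mo} are unions of two torus knot exteriors. The manifolds of
\cite{GMT} are unions of a trefoil exterior with the twisted $I$-bundle over the
Klein bottle. Theorem~\ref{thm:splice} applies to all of them.

\begin{cor}
The splitting torus in each of the manifolds of \cite{Mo} and \cite{GMT} is detected
in rank $10$. More generally, $X_{10}(Y)$ has positive dimension for every toroidal
manifold $Y$ as in Theorem~\ref{thm:graph} or Theorem~\ref{thm:splice}.
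\end{cor}

\begin{cor}
Let $K_1$ and $K_2$ be non-trivial knots in $S^3$, and let $r\in\Q$. In the
$r$-surgery on $K_1\#K_2$, the torus bounding the exterior of $K_1$ is detected in
rank $10$.
\end{cor}
\begin{proof}
The exterior of $K_1\#K_2$ is the union of the two knot exteriors with a copy of $Q$
whose fiber is the meridian. The surgery fills the remaining boundary torus of $Q$
along a slope different from the fiber, which turns $Q$ into a cable space or a
thickened torus. The torus in question is therefore incompressible. One of its sides
is the exterior of $K_1$. The other side is wide by Theorem~\ref{thm:zentner} and
\eqref{eq:pants}. Now apply Theorem~\ref{thm:wide}.
\end{proof}

Lemma~\ref{lem:small} and Corollary~\ref{cor:see} also give a statement which needs
no assumption on the geometric pieces.

\begin{cor}
If a separating incompressible torus in a closed three-manifold bounds a homology
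solid torus on neither side, then it is detected in rank $10$.
\end{cor}

Conjecture~\ref{conj} cannot be proved by showing that every knot manifold with
incompressible boundary is wide. Indeed, let $M$ be the exterior of a knot in
$S^1\times S^2$ which generates the first homology, so that $\lambda$ is the meridian
of this knot. A path as in Definition~\ref{def:wide} would contain a representation
taking $\lambda$ to $-1$. Its projectivization would factor through
$\pi_1(S^1\times S^2)=\Z$, so the representation would be abelian, and would take
$\lambda$ to $1$. Among integer homology spheres, the cases of the conjecture which
remain open are the splices of a knot in $S^3$ with a knot, in a homology sphere other
than $S^3$, whose exterior is not wide.

\begin{thebibliography}{99}

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups},
EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

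\bibitem{BC} H.~Boden and C.~Curtis, \emph{Splicing and the $\SL_2(\C)$ Casson
invariant}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2615--2623.

\bibitem{BZ} S.~Boyer and X.~Zhang, \emph{On Culler--Shalen seminorms and Dehn
filling}, Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem{CS} M.~Culler and P.~Shalen, \emph{Varieties of group representations and
splittings of 3-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{FKN} S.~Friedl, T.~Kitayama and M.~Nagel, \emph{Representation varieties
detect essential surfaces}, Math. Res. Lett. \textbf{25} (2018), 803--817;
arXiv:1604.00584.

\bibitem{GMT} G.~Garden, B.~Martin and S.~Tillmann, \emph{Essential tori in
3-manifolds not detected in any characteristic}, arXiv:2411.15680.

\bibitem{HK} T.~Hara and T.~Kitayama, \emph{Character varieties of higher dimensional
representations and splittings of 3-manifolds}, Geom. Dedicata \textbf{213} (2021),
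433--466; arXiv:1410.4295.

\bibitem{JM} D.~Johnson and J.~Millson, \emph{Deformation spaces associated to
compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Progr.
Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem{Kl} E.~Klassen, \emph{Representations of knot groups in $\SU(2)$}, Trans.
Amer. Math. Soc. \textbf{326} (1991), 795--828.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Dehn surgery, the fundamental group
and $\SU(2)$}, Math. Res. Lett. \textbf{11} (2004), 741--754.

\bibitem{Mo} K.~Motegi, \emph{Haken manifolds and representations of their
fundamental groups in $\SL(2,\C)$}, Topology Appl. \textbf{29} (1988), 207--212.

\bibitem{SZ} S.~Schanuel and X.~Zhang, \emph{Detection of essential surfaces in
3-manifolds with $\SL_2$-trees}, Math. Ann. \textbf{320} (2001), 149--165.

\bibitem{Wi} D.~Wise, \emph{Linearity of graph manifold groups}, arXiv:2610.13801.

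\bibitem{WY} X.~Wu and S.~Ye, \emph{3-manifold groups are linear}, arXiv:2610.17608.

\bibitem{Z} R.~Zentner, \emph{Integer homology 3-spheres admit irreducible
representations in $\SL(2,\C)$}, Duke Math. J. \textbf{167} (2018), 1643--1712;
arXiv:1605.08530.

\bibitem{Seif} \emph{A uniform bound for the real linear dimension of Seifert
manifold groups}, preprint, arXiv:2612.33821.

\end{thebibliography}

\end{document}
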